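\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\acn}{acn}
\newtheorem*{removal}{Removal Property}
\newtheorem*{energy}{Energy Inequality}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\begin{document}
\title{Knot energy and removable crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M\"obius energy of a knot with crossing number $n$ is shown to be at least $12.8\,n+4$. This more than doubles the coefficient $2\pi$ obtained by Bryson, Freedman, He, and Wang. The average crossing number, on which their bound rests, does not satisfy the corresponding inequality. We therefore identify a class of crossings which can all be discarded from a diagram at once, and we estimate only the others. As consequences, a knotted curve of least energy has crossing number at most five, and fewer than $(1.282)^M$ knot types occur below energy $M$.
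\end{abstract}
\maketitle

Let $\gamma$ be a simple rectifiable curve in $\R^3$, either a loop or a properly embedded line, parametrized by arc length. O'Hara's energy \cite{O} of $\gamma$ is
\[
E(\gamma)=\iint\left\{\frac1{|\gamma(u)-\gamma(v)|^2}-\frac1{D(u,v)^2}\right\}du\,dv,
\]
where $D$ denotes distance along the curve. Bryson, Freedman, He, and Wang \cite{BFHW,FHW} proved that a M\"obius transformation preserves the energy of a loop, except that the energy drops by $4$ if a point of the loop is sent to infinity. They deduced \cite[Theorem D]{BFHW} that a loop satisfies
\[
E(\gamma)\ge 2\pi\Cr([\gamma])+4,
\]
where $\Cr([\gamma])$ is the crossing number of the knot type. We know of no later improvement of the coefficient $2\pi$. It comes from the estimate $E\ge2\pi\acn$ for lines, where
\begin{equation}\label{acn}
\acn(\gamma)=\frac1{4\pi}\iint\frac{|\det(\gamma'(u),\gamma'(v),\gamma(v)-\gamma(u))|}{|\gamma(v)-\gamma(u)|^3}\,du\,dv
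\end{equation}
is the number of crossings averaged over all directions of projection \cite{FH}.

We shall count fewer crossings. By a \emph{long knot} we mean a smooth embedding $\gamma\colon\R\to\R^3$, parametrized by arc length, whose image agrees with a straight line outside a compact set. A pair of parameters $u<v$ is \emph{removable} if there are closed round balls $B^-$ and $B^+$, possibly equal, such that
\begin{itemize}
\item the open arc $\gamma(u,v)$ lies in the interior of both balls;
\item $B^-$ misses $\gamma(-\infty,u)$, and $B^+$ misses $\gamma(v,\infty)$;
\item at an end of the arc lying on $\partial B^\pm$, the curve is transverse to that sphere.
\end{itemize}
This is an open condition. Let $\acn^*(\gamma)$ be the integral \eqref{acn} restricted to the pairs, in either order, which are not removable. A projection is \emph{regular} if it is an immersion whose only multiple points are finitely many transverse double points. A crossing is removable if its pair of parameters is.

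The paper rests on two facts, one topological and one analytic.

\begin{removal}
Every regular projection of a long knot $\gamma$ has at least $\Cr([\gamma])$ crossings which are not removable.
\end{removal}

\begin{energy}
Every long knot satisfies $E(\gamma)\ge12.8\,\acn^*(\gamma)$.
\end{energy}

The arcs belonging to removable crossings may overlap and may themselves be knotted, and the knot need not be prime. Together the two facts give our main result.

\begin{theorem}
Every simple rectifiable loop $\gamma$ of finite energy satisfies
\[
E(\gamma)\ge12.8\,\Cr([\gamma])+4.
\]
In particular, $E(\gamma)\ge4\pi\Cr([\gamma])+4$.
\end{theorem}

A nontrivial knot has crossing number at least three, so the threshold $6\pi+4\approx22.85$ of \cite{BFHW} can be raised.

\begin{cor}
A simple rectifiable loop of energy less than $42.4$ is unknotted.
\end{cor}

Kim and Kusner \cite{KK} exhibit a trefoil whose energy, given by an explicit formula, is $74.41\ldots$. The coefficient $2\pi$ leaves all knots of up to eleven crossings as possible competitors. Only three now remain.

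\begin{theorem}
The infimum of $E$ over all knotted loops is attained. Up to mirror image, any loop attaining it has type $3_1$, $4_1$, $5_1$, or $5_2$.
\end{theorem}

The count $(0.264)(1.658)^M$ of \cite[Theorem E]{BFHW} improves as well.

\begin{theorem}
At most $2\cdot24^{(M-4)/12.8}\le(0.741)(1.282)^M$ knot types contain a loop of energy at most $M$.
\end{theorem}

Discarding crossings is necessary even to reach the coefficient $4\pi$.

\begin{theorem}
There are long knots with $E(\gamma)<4\pi\acn(\gamma)$.
\end{theorem}

We have not determined the best coefficient in Theorem A. The trefoil of \cite{KK} shows that it is less than $23.5$, and the computations of \cite{HKS} suggest that the trefoil is extremal.

Several ideas below have precedents. Separating the secants of a knot into essential and inessential ones goes back to Kuperberg \cite{K} and was applied to ropelength in \cite{DDS}. That notion is homotopical and differs from removability. The relation between energy and the spheres which meet a knot at least four times was studied by Langevin and O'Hara \cite{LO}. The identities \eqref{cos} are variants of the cosine formula of Doyle and Schramm (see \cite{KS}).

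\begin{proof}[Proof of Theorem A]
First let $\gamma$ be a long knot. The integrand of \eqref{acn} is the absolute Jacobian of the map
\[
(u,v)\mapsto\frac{\gamma(v)-\gamma(u)}{|\gamma(v)-\gamma(u)|}\in S^2.
\]
The preimages of $w\in S^2$ correspond bijectively to the crossings of the projection along $w$, and almost every projection is regular. By the area formula and the Removal Property, $\acn^*(\gamma)\ge\Cr([\gamma])$. Hence $E(\gamma)\ge12.8\Cr([\gamma])$.

Next let $\gamma$ be a smooth loop. An arbitrarily $C^2$-small perturbation makes it agree with its osculating circle or line near one point. This preserves the knot type and, by dominated convergence, changes the energy arbitrarily little. Inversion about that point produces a long knot with the same crossing number and with energy smaller by $4$. This proves the theorem for smooth loops.

Finally let $\gamma$ be any simple loop of finite energy. Put $\gamma_0=\gamma$ and $\gamma_\eps=\gamma*\eta_\eps$, where $\eta$ is a standard mollifier supported in $[-1,1]$. We use three known facts:
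\begin{itemize}
\item $\gamma'\in H^{1/2}$, so $\gamma'$ has vanishing mean oscillation \cite{B1};
\item for small $\eps_0$, the curves $\gamma_\eps$, $0\le\eps\le\eps_0$, are uniformly bi-Lipschitz embeddings \cite[\S3]{BIN};
\item $E(\gamma_\eps)\to E(\gamma)$ as $\eps\to0$ \cite[Lemma 3.2]{B2}.
\end{itemize}
It remains to check that $[\gamma_\eps]=[\gamma]$. The velocity
\[
\partial_\eps\gamma_\eps(u)=-\int y\,\eta(y)\,\gamma'(u-\eps y)\,dy
\]
is bounded by $1$. By the first fact, its $u$-derivative is $o(1/\eps)$ uniformly in $u$. Decrease $\eps_0$, extend each coordinate of the velocity by McShane's formula, truncate it to $[-1,1]$, and multiply by a fixed cutoff. This gives a compactly supported vector field on $\R^3$, continuous in $\eps>0$, bounded by $2$, and with Lipschitz constant at most $1/(2\eps)$. Its flow $\Phi_\eps$, with $\Phi_{\eps_0}$ the identity, carries $\gamma_{\eps_0}$ to $\gamma_\eps$. The flow has a uniform limit $\Phi_0$, and
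\[
|\Phi_\eps-\Phi_0|\le2\eps,\qquad|\Phi_\eps(x)-\Phi_\eps(y)|\ge(\eps/\eps_0)^{1/2}|x-y|.
\]
Taking $\eps$ small shows that $\Phi_0$ is injective. So $\Phi_\eps$, $0\le\eps\le\eps_0$, is an ambient isotopy.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, a loop with crossing number at least six has energy at least $80.8$, which exceeds that of the trefoil in \cite{KK}. The remaining nontrivial types are the four listed and their mirror images. They are prime, and each prime type contains a minimizer \cite[Theorem B]{BFHW}.
\end{proof}

\begin{proof}[Proof of Theorem C]
At most $2\cdot24^n$ knot types have crossing number at most $n$ (see \cite{BFHW,FHW}). By Theorem A we may take $n\le(M-4)/12.8$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Take the helix $(\eps\cos s,\eps\sin s,s)$, $0\le s\le\ell$, and join it to its axis by a fixed cutoff at each end. In the parameter $s$, the integrands of $E$ and $\acn$ are $O((1+\sigma^2)^{-1})$ uniformly in $\ell$, where $\sigma$ is the difference of the two parameters. Put $j(\sigma)=(2-2\cos\sigma)/\sigma^2$. As $\ell\to\infty$,
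\[
\frac E\ell\to\eps^2\int_\R\frac{1-j}{\sigma^2(1+\eps^2j)}\,d\sigma,\qquad
\frac{\acn}\ell\to\frac{\eps^2}{8\pi}\int_\R\frac{|j'|}{(1+\eps^2j)^{3/2}}\,d\sigma.
\]
We have $\int(1-j)\sigma^{-2}d\sigma=\pi/3$ and $\int|j'|\ge2+4j(3\pi)>2.18$. As $\eps\to0$, the ratio of the two limits therefore tends to a number less than $8\pi^2/6.54<12.1<4\pi$.
\end{proof}

\begin{proof}[Proof of the Removal Property]
Call the direction of projection vertical. In this proof curves are piecewise smooth and may contain finitely many vertical segments. Such segments are collapsed in the projection, and they can be tilted without creating crossings. A regular projection may now have corners, but its crossings must avoid the corners and the collapsed segments.

A \emph{lens} is an intersection of finitely many closed round balls which has nonempty interior. Lenses are strictly convex. A lens $P$ \emph{isolates} the interval $[u,v]$ of a curve $\delta$ if $\delta^{-1}(P)=[u,v]$ and $\delta(u,v)\subset\operatorname{int}P$. An arc $\alpha$ properly embedded in $P$ determines a knot type $k(\alpha,P)$, obtained by joining its ends in $\partial P$. Suppose that $P$ isolates $[u,v]$ and that $\delta'$ is obtained by replacing $\delta[u,v]$ with its chord. Then
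\begin{equation}\label{sum}
[\delta]=[\delta']\mathbin{\#}k(\delta[u,v],P).
\end{equation}
The same holds when $\delta$ is itself an arc in a larger lens. We use freely that $\Cr(K\#K')\le\Cr(K)+\Cr(K')$.

\smallskip
\emph{Step 1: closing an arc.}
Let $\alpha$ be properly embedded in a lens $P$. Suppose that its projection $\sigma$ is regular, has $s$ crossings, and has two distinct ends which are not multiple points. Regard $\sigma$ as a plane graph. The \emph{depth} of a face is its distance from the unbounded face in the dual graph. Each end of $\sigma$ borders exactly one face; let $n^-$ and $n^+$ be the depths at the initial and final ends. We claim that
\begin{equation}\label{close}
\Cr(k(\alpha,P))\le s+n^-+n^+.
\end{equation}

Choose a tree of shortest paths in the dual graph, rooted at the unbounded face. Following this tree, draw two disjoint simple paths from the ends of $\sigma$ to a circle surrounding the projection of $P$. They run side by side once they reach a common face, and they cross $\sigma$ exactly $n^-$ and $n^+$ times.

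At each end of $\alpha$, one of the two vertical rays meets $P$ only at its origin. Follow it to a horizontal plane above or below $P$, and continue in that plane over the corresponding path. Join the two resulting points over an arc of the circle. This closing arc is unknotted outside $P$, since the paths can be straightened within the horizontal planes. We obtain a diagram of $k(\alpha,P)$ which proves \eqref{close}.

We also note that an end of depth $n$ is enclosed by $n$ pairwise edge-disjoint simple cycles of $\sigma$. Indeed, for $1\le i\le n$, the edges separating faces of depth $i-1$ from faces of depth $i$ form a mod $2$ cycle with odd winding number about that end. It contains a simple cycle enclosing the end, and different values of $i$ use different edges.

\smallskip
\emph{Step 2: the induction.}
Let $u_i<v_i$ be the parameters of the removable crossings of $\gamma$, and let $B_i^\pm$ be their balls. The lens $B_i^-\cap B_i^+$ isolates $I_i=[u_i,v_i]$. If $v_i<u_j$, then
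\[
\gamma(I_i)\subset B_i^+\setminus B_j^-,\qquad\gamma(I_j)\subset B_j^-\setminus B_i^+.
\]
The radical plane of $B_i^+$ and $B_j^-$ therefore strictly separates these two compact arcs. So the arcs lie in the interiors of two disjoint closed round balls. Intersecting with all these additional balls, we obtain lenses $P_i$ such that
\begin{equation}\label{hyp}
P_i\text{ isolates }I_i,\qquad P_i\cap P_j=\emptyset\ \text{ whenever }I_i\cap I_j=\emptyset.
\end{equation}

It now suffices to prove the following statement. \emph{Let $\delta$ be a piecewise smooth long knot with regular projection. If some of its crossings are marked and are given lenses satisfying \eqref{hyp}, then $\Cr([\delta])$ is at most the number of unmarked crossings.}

We use induction on the number of marked crossings, the case of none being clear. Choose the marked crossing $u<v$ with $v$ least, and let $P$ be its lens. Let $\delta'$ be obtained by replacing $\delta[u,v]$ with its chord, which is vertical.

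The crossings of $\delta'$ are those of $\delta$ with no parameter in $[u,v]$. Consider a marked one. If its interval is disjoint from $[u,v]$, then its lens misses $P$. Otherwise its interval contains $[u,v]$ in its interior, and the chord lies in the interior of its lens. Thus \eqref{hyp} holds for $\delta'$.

Let $X$ be the set of unmarked crossings of $\delta$ with at least one parameter in $(u,v)$. By \eqref{sum} and the induction hypothesis, we need only show that
\begin{equation}\label{goal}
\Cr\bigl(k(\delta[u,v],P)\bigr)\le|X|.
\end{equation}

\smallskip
\emph{Step 3: splitting the loop.}
By the choice of $v$, a marked crossing with a parameter in $(u,v)$ has its other parameter beyond $v$. List these crossings as $(w_j,z_j)$, $1\le j\le m$, with lenses $Q_j$, so that
\[
u=w_0<w_1<\dots<w_m<w_{m+1}=v,\qquad z_j>v.
\]
Put $R_0=P$ and $R_{j+1}=R_j\cap Q_{j+1}$. Then $R_j$ isolates $[w_j,v]$. Write $K_j=k(\delta[w_j,v],R_j)$.

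Fix $j<m$ and put $x=\delta(w_{j+1})$, an interior point of $R_j$. By \eqref{sum}, $K_j=J_j\#K_{j+1}$, where $J_j$ is the knot type in $R_j$ of the arc $\delta[w_j,w_{j+1}]$ followed by the segment from $x$ to $\delta(v)$.

For $v\le t\le z_{j+1}$, consider the segment which starts at $x$, points towards $\delta(t)$, and ends on $\partial R_j$. It depends continuously on $t$. It lies in $Q_{j+1}$, because $x$ and $\delta(t)$ do and $\delta(t)\notin\operatorname{int}R_j$. Hence it misses $\delta[w_j,w_{j+1})$. At $t=z_{j+1}$ it is vertical. So $J_j$ is represented by an arc in $R_j$ with the same projection $\sigma_j$ as $\delta[w_j,w_{j+1}]$. The same is true of $J_m:=K_m$, and
\[
k(\delta[u,v],P)=J_0\#\cdots\#J_m.
\]

If $m=0$, the two ends of $\sigma_0$ coincide. In that case we move one end of the arc slightly, so as to shorten its projection. Step 1 now applies to every $\sigma_j$ and gives
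\begin{equation}\label{pieces}
\Cr\bigl(k(\delta[u,v],P)\bigr)\le\sum_{j=0}^m(s_j+n_j^-+n_j^+).
\end{equation}

\smallskip
\emph{Step 4: counting.}
Every crossing with a parameter in one of the open intervals $(w_j,w_{j+1})$ is unmarked, and so belongs to $X$. This includes the $\sum s_j$ self-crossings of the $\sigma_j$.

In each $\sigma_j$, choose $n_j^+$ edge-disjoint simple cycles enclosing the final end, and call them \emph{forward} cycles. Likewise choose $n_j^-$ edge-disjoint \emph{backward} cycles enclosing the initial end. The projection of $\delta[w_{j+1},\infty)$ starts inside each forward cycle of $\sigma_j$ and runs to infinity. Assign to each such cycle one of its crossings with this path. In the same way, assign to each backward cycle one of its crossings with the projection of $\delta(-\infty,w_j]$. All assigned crossings lie in $X$, and none is a self-crossing of any $\sigma_j$.

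A forward cycle passes through its assigned crossing along the earlier strand, and a backward cycle along the later strand. So a crossing can be assigned twice only to a forward cycle $Z\subset\sigma_j$ and a backward cycle $Z'\subset\sigma_l$ with $j<l$. The closed curves $Z$ and $Z'$ meet transversally, so they have a second crossing. By edge-disjointness, no cycle other than $Z$ or $Z'$ can receive this second crossing. It is therefore unused, and we assign it to $Z'$ instead.

After these changes the assignment is injective. The right side of \eqref{pieces} is thus at most $|X|$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the Energy Inequality]
Write $t_u=\gamma'(u)$, $\kappa_u=\gamma''(u)$, and $E=E(\gamma)$, which is finite. For $u<v$ define
\begin{gather*}
r=|\gamma(v)-\gamma(u)|,\qquad e=\frac{\gamma(v)-\gamma(u)}r,\\
a=t_u\cdot e,\qquad b=t_v\cdot e,\qquad c=2ab-t_u\cdot t_v,\qquad d=|\det(t_u,t_v,e)|.
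\end{gather*}
Extend $r,a,b,c,d$ symmetrically to $u>v$. The numbers $a,b,c$ are the mutual inner products of the unit vectors $t_u$, $2be-t_v$, and $e$. So they lie in $[-1,1]$, and
\begin{equation}\label{gram}
d^2=1-a^2-b^2-c^2+2abc.
\end{equation}
As $h=v-u\to0^+$ we have $r=h+O(h^3)$ and $a,b,c=1+O(h^2)$. Put
\[
\langle f\rangle=\iint_{\R^2}\frac f{r^2}\,du\,dv.
\]
If $N$ is the set of pairs which are not removable, then $4\pi\acn^*(\gamma)=\langle d\,\mathbf 1_N\rangle$.

\smallskip
\emph{Step 1: three formulas for the energy.}
Let $\zeta_u(v)=t_u\cdot(\gamma(v)-\gamma(u))/r^2$. Then
\begin{equation}\label{der}
\partial_u\frac1r=\frac a{r^2},\quad\partial_v\frac1r=-\frac b{r^2}\quad(u<v),\qquad
\partial_v\zeta_u=-\frac c{r^2}\quad(u\ne v).
\end{equation}
The integrals of $b/r^2$ and $c/r^2$ over $v>u+h$ are therefore $1/h+O(h)$. So is the integral of $a/r^2$ over $u<v-h$. The corresponding integral of $(v-u)^{-2}$ is $1/h$. Letting $h\to0$ and integrating in the other variable gives
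\begin{equation}\label{cos}
E=\langle1-a\rangle=\langle1-b\rangle=\langle1-c\rangle.
\end{equation}

\smallskip
\emph{Step 2: repeated values.}
Associate with $a,b,c$ the following functions of one variable:
\begin{itemize}
\item with $a$, the function $1/r$ as the earlier parameter runs from the fixed later one down to $-\infty$;
\item with $b$, the function $1/r$ as the later parameter runs from the fixed earlier one up to $+\infty$;
\item with $c$, the function $\zeta_u(v)$ as $v$ runs from $u^+$ through $\infty$ to $u^-$, where $\zeta_u(\infty)=0$.
\end{itemize}
The first two are positive and run from $+\infty$ to $0$. The third runs from $+\infty$ to $-\infty$. By \eqref{der}, the function associated with $f\in\{a,b,c\}$ has derivative $-f/r^2$ in the direction of travel.

Let $M_f\subset\R^2$ be the Borel set of pairs at which this function has zero derivative or takes a value that it also takes elsewhere. The sets $M_a$ and $M_b$ are symmetric, while $M_c$ need not be. Outside $M_f$ we have $f>0$. We claim that
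\begin{equation}\label{N}
N\subset M_c\cap(M_a\cup M_b).
\end{equation}
If $u<v$ and $(u,v)\notin M_a\cup M_b$, the pair is removable: take for $B^+$ and $B^-$ the balls of radius $r$ about $\gamma(u)$ and $\gamma(v)$, respectively. If $(u,v)\notin M_c$, then $\zeta=\zeta_u(v)\ne0$. The round sphere
\[
\{x:\ t_u\cdot(x-\gamma(u))=\zeta\,|x-\gamma(u)|^2\}
\]
then meets $\gamma$ only at $\gamma(u)$ and $\gamma(v)$, and does so transversally. The ball it bounds serves as both $B^+$ and $B^-$. This proves \eqref{N}.

For each of the three functions, almost every value in the range is crossed some number $n$ of times upwards and $n+1$ times downwards. If the value is repeated, then $n\ge1$, so $n+1\le2n$. Write $f_\pm=\max(\pm f,0)$. The one-dimensional area formula, followed by integration in the fixed parameter, gives
\[
\langle f_+\mathbf 1_{M_f}\rangle\le2\langle f_-\mathbf 1_{M_f}\rangle.
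\]
Both sides are finite, because $f_-\le1-f$. Define $\tilde f=|f|/3$ on $M_f$ and $\tilde f=f$ elsewhere. Since $f-|f|/3=\frac23(f_+-2f_-)$, we obtain from \eqref{cos} that
\begin{equation}\label{third}
\langle1-\tilde a\rangle\le E,\qquad\langle1-\tilde b\rangle\le E,\qquad\langle1-\tilde c\rangle\le E.
\end{equation}

\smallskip
\emph{Step 3: a positive quadratic form in the curvature.}
Put $L=1-2d^2-c^2-2abc$. We claim that
\begin{equation}\label{pos}
\langle L+2\rangle\ge2E.
\end{equation}
By \eqref{gram}, $L+2$ is a polynomial in $a,b,c$ vanishing at $(1,1,1)$. So the integral converges absolutely by \eqref{cos}.

For each pair $u\ne v$, consider the bilinear form
\[
H(\xi,\eta)=-2(\xi\cdot\eta)\log r+(\xi\cdot e)(\eta\cdot e).
\]
We first show that $\iint H(\kappa_u,\kappa_v)\,du\,dv\ge0$. For $\tau>0$, the matrix kernel
\[
\Gamma_\tau(z)=\bigl[(1-\tau|z|^2)I+\tau zz^T\bigr]\exp(-\tau|z|^2)
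=\frac1{4\tau}(\nabla\nabla^T-I\Delta)\exp(-\tau|z|^2)
\]
is positive semidefinite, since its Fourier transform is $|\xi|^2I-\xi\xi^T$ times a positive Gaussian. Moreover,
\[
\int_0^\infty\bigl(\Gamma_\tau(re)-\exp(-\tau)I\bigr)\frac{d\tau}\tau=-(2\log r+1)I+ee^T,
\]
and the integral of the norm is $O(1+|\log r|)$. The function $\kappa$ has compact support and $\int\kappa_u\,du=0$, so constant matrices contribute nothing when integrated against $\kappa_u$ and $\kappa_v$. Fubini's theorem now gives the asserted sign.

Next we integrate by parts. For $u<v$ we have $\partial_ve=(t_v-be)/r$ and $\partial_ue=-(t_u-ae)/r$. Thus
\[
\partial_v\bigl[H(\kappa_u,t_v)\bigr]=H(\kappa_u,\kappa_v)+\kappa_u\cdot W,\qquad
W=\frac{(1-2b^2)e-bt_v}r.
\]
With $p=t_u\cdot t_v-ab=ab-c$, we have $\partial_ub=-p/r$ and $d^2=(1-a^2)(1-b^2)-p^2$. Hence
\[
r^2\,t_u\cdot\partial_uW=-1+2a^2+2b^2-5a^2b^2+4abp+p^2=L.
\]
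It follows that
\[
H(\kappa_u,\kappa_v)-\partial_v\bigl[H(\kappa_u,t_v)\bigr]=\frac L{r^2}-\partial_u(t_u\cdot W).
\]
The function $t_u\cdot W$ tends to $0$ as $u\to-\infty$, and equals $-2/h+O(h)$ at $u=v-h$. So for each $v$,
\[
\int_{-\infty}^v\Bigl(H(\kappa_u,\kappa_v)-\partial_v\bigl[H(\kappa_u,t_v)\bigr]\Bigr)du
=\int_{-\infty}^v\Bigl(\frac L{r^2}+\frac2{(v-u)^2}\Bigr)du.
\]
Integrate over $v<T$. The function $H(\kappa_u,t_v)$ tends to $0$ at the diagonal, because $\kappa_u\cdot t_u=0$. At $v=T$ it equals $(1-2\log T)\,\kappa_u\cdot t_T+o(1)$ as $T\to\infty$, uniformly on the support of $\kappa$, so its integral in $u$ tends to $0$. In the limit,
\[
0\le\iint H(\kappa_u,\kappa_v)\,du\,dv=\iint\Bigl(\frac L{r^2}+\frac2{(v-u)^2}\Bigr)du\,dv=\langle L+2\rangle-2E.
\]
This is \eqref{pos}.

\smallskip
\emph{Step 4: a pointwise estimate.}
Let
\begin{align*}
G&=2(1-\tilde a)+2(1-\tilde b)+6(1-\tilde c)-(L+2)\\
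&=7+2d^2+c^2+2abc-2\tilde a-2\tilde b-6\tilde c.
\end{align*}
By \eqref{third} and \eqref{pos}, $\langle G\rangle\le8E$. We shall prove that
\begin{equation}\label{point}
G\ge0\ \text{ everywhere},\qquad G\ge8.15\,d\ \text{ on }N.
\end{equation}
This gives $8E\ge8.15\cdot4\pi\acn^*(\gamma)$, which suffices because $8.15\,\pi/2>12.8$.

Write $A=|a|$, $B=|b|$, $C=|c|$, so that $\tilde a\le A$, $\tilde b\le B$, $\tilde c\le C$. If $abc\ge0$, then
\begin{align*}
G&\ge7+C^2+2ABC-2A-2B-6C\\
&=2(1-A)(1-B)+(1-C)(5-C-2AB)\ge0.
\end{align*}
If $abc<0$, then $A^2+B^2+C^2\le1-2ABC$ by \eqref{gram}. The Cauchy--Schwarz inequality gives
\[
2A+2B+6C\le\sqrt{44}\,\sqrt{1-2ABC}\le7(1-ABC),
\]
and so $G\ge5ABC\ge0$.

Now take a pair in $N$. By \eqref{N} and the symmetry of $G$ in $a$ and $b$, we may assume that $\tilde b=B/3$ and $\tilde c=C/3$. Using \eqref{gram},
\[
3G\ge21+6d^2+3c^2+6abc-6A-2B-6C\ge13+14d^2+F,
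\]
where $F=8A^2+8B^2+11C^2-10ABC-6A-2B-6C$. Put $S=A+B$ and $Y=A-B$, and complete the squares:
\begin{align*}
F&=\bigl(4-\tfrac52C\bigr)S^2-4S+\bigl(4+\tfrac52C\bigr)Y^2-2Y+11C^2-6C\\
&\ge11C^2-6C-\frac{80+30C}{64-25C^2}.
\end{align*}
For $0\le C\le1$ it follows that
\begin{align*}
(64-25C^2)(F+2.3)&\ge67.2-414C+646.5C^2+150C^3-275C^4\\
&\ge\tfrac{25}{11}(1-C^2)(11C-3)^2+(391C^2-264C+46).
\end{align*}
The last quadratic is positive, since $264^2<4\cdot391\cdot46$. Hence $F\ge-2.3$, and
\[
3G\ge10.7+14d^2\ge2\sqrt{149.8}\;d\ge24.45\,d.
\]
This proves \eqref{point}.
\end{proof}

\end{document}
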